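\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}

\title{A short computation of the mapping class groups\\ of $S^2$-bundles over $\mathbb P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\m}{\mathrm{MCG}}
\newcommand{\z}{\mathbb Z}
\newcommand{\p}{\mathbb P}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hu's theorem on the mapping class groups of $S^2$-bundles over the complex projective plane. Attaching a single $4$-handle, with three different framings, produces a surjection from $\z^3$ onto the Torelli group. For the spin total spaces, its kernel is read off from three Dirac indices and the Wu formula.
\end{abstract}

\section{Introduction}

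For a closed oriented smooth manifold $M$, let $\m(M)=\pi_0\mathrm{Diff}(M)$. Let $\m^+(M)$ be the subgroup preserving the orientation, and let $I(M)$ be the Torelli group, the kernel of the action on $H^*(M)$. In dimension $6$, Kreck \cite{Kre18} gave a criterion for a diffeomorphism to be isotopic to the identity, and Kreck and Su \cite{KS} applied it to simply connected manifolds with $b_2=1$. Hu \cite{Hu} treated the following family with $b_2=2$.

By Dold and Whitney \cite{DW}, an oriented $3$-plane bundle over $\p^2$ is determined by its Pontrjagin class $r\omega^2$, where $\omega$ is the hyperplane class, and $r$ ranges over the integers congruent to $0$ or $1$ modulo $4$. Call this bundle $\xi_r$, and let $N_r$ be its sphere bundle.

\begin{thm}[{\cite[Theorem 1.1]{Hu}}]\label{main}
\leavevmode
\begin{enumerate}
\item The action on cohomology gives a commutative diagram with exact rows
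$$\xymatrix{
1\ar[r]&I(N_r)\ar[r]\ar@{=}[d]&\m^+(N_r)\ar[r]\ar[d]&A_r^+\ar[r]\ar[d]&1\\
1\ar[r]&I(N_r)\ar[r]&\m(N_r)\ar[r]&A_r^+\times\z_2\ar[r]&1,}$$
in which $A^+_{-3}$ is the symmetric group $S_3$ and $A_r^+\cong\z_2$ for $r\ne-3$.
\item The group $I(N_r)$ is abelian for every $r$.
\item If $r=4l+1$, then $[h^{-1}fh]=\deg(h)[f]$ for all $[h]\in\m(N_r)$ and $[f]\in I(N_r)$.
\item If $r=4l+1$ and $g=\gcd(6,l^2+l)\gcd(28,l^2+l,4l+4)$, then $g\le|I(N_r)|\le32g$.
\item If $r=8n+5$, then $I(N_r)\cong\z_{2\gcd(3,2n^2+3n+1)}\oplus\z_{2\gcd(14,n+1)}$.
\end{enumerate}
\end{thm}

\begin{rmk}
Our proof gives (3) for all $r$. It obtains (4) and (5) together, from the exact formula
\begin{equation}\label{exact}
I(N_{4l+1})\cong\z_{\gcd(2,l)}\oplus\z_{\gcd(6,l^2+l)}\oplus\z_{\gcd(28,l^2+l,4l+4)}.
\end{equation}
For example, the Milnor hypersurface $N_{-3}$ has Torelli group $\z_6\oplus\z_{28}$.
\end{rmk}

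The proof in \cite{Hu} finds generators from the surgery exact sequence and the homotopy groups $\pi_i(N_r)$, $i\le6$. It finds relations from Kreck's criterion, the computation of $\m(S^2\times D^4,\partial)$ in \cite{KS}, and a basis of $\Omega_8^{Spin}(\p^\infty\times\p^\infty)$. Hu and Liu \cite{HL} have since extended the method of Kreck and Su to all simply connected $6$-manifolds with torsion-free homology, for diffeomorphisms fixing a disk. The proof below needs none of these results, and no disk is fixed.

We attach three integers to an $8$-manifold bounding the mapping torus of $f$. If they vanish, ordinary surgery shows that $f$ is isotopic to the identity. One handle attached to $N_r\times D^2$, with three framings, realizes a basis of $\z^3$. So $I(N_r)$ is a quotient of $\z^3$ (\S\ref{gen}). The relations come from manifolds bounding $N_r\times S^1$, and one index calculation treats both spin structures on this boundary (\S\ref{det}).

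The three integers are the generalized Kreck--Stolz numbers of \cite{KS,Hu}. Lemmas \ref{exist} and \ref{zero} are special cases of \cite[Theorems 6 and 5(b)]{Kre18}; we prove them by following Kreck's strategy, which becomes short because $H^3(N_r)=0$. The handle attachment imitates Wall's realization of surgery obstructions \cite{Wall}, and (3) is deduced as in \cite{Hu}. The use of Dirac indices goes back to \cite{EK,KSt}, and conditions of Wu and $\hat A$ type also describe the closed manifolds in \cite{HL}.

\section{Cohomology of $S^2$-bundles over $\p^2$}

Coefficients are integral unless indicated, and $\lambda_c$ is the complex line bundle with first Chern class $c$. Fix $r=4l+\delta$ with $\delta\in\{0,1\}$, and put $N=N_r$ and $m=l+1$.

Let $\gamma$ be a complex $2$-plane bundle over $\p^2$ with Chern class $1+\delta\omega-l\omega^2$. On $\p(\gamma)$, let $x$ be the pullback of $\omega$ and let $y=c_1(\mathcal O(1))$. The tangent bundle along the fibres has Euler class $e=2y+\delta x$. By the Leray--Hirsch theorem,
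\begin{equation}\label{ring}
H^*(\p(\gamma))=\z[x,y]/(x^3,\alpha),\qquad \alpha=y^2+\delta xy-lx^2=\tfrac14(e^2-rx^2).
\end{equation}
Since $PU(2)=SO(3)$, the manifold $\p(\gamma)$ is the sphere bundle of a $3$-plane bundle, whose Pontrjagin class pulls back to $e^2=rx^2$. Hence $\p(\gamma)=N$. The classes $x^2,xy$ form a basis of $H^4(N)$, the class $x^2y$ generates $H^6(N)$, and
\begin{equation}\label{char}
w_2(N)\equiv w:=(1-\delta)x \pmod 2,\qquad p_1(N)=(r+3)x^2.
\end{equation}

\section{The action of $\m(N_r)$ on cohomology}

Let $A$ and $A^+$ be the images of $\m(N)$ and $\m^+(N)$ in $GL(H^2(N))$. Since $H^2(N)$ generates the cohomology ring, $A=\m(N)/I(N)$.

\begin{lemma}\label{action}
If $r\ne-3$, then $A$ consists of the four maps $(x,e)\mapsto(\pm x,\pm e)$. If $r=-3$, then $A\cong S_3\times\{\pm1\}$. In both cases $A$ contains $-1$ and fixes the polynomials $\alpha$ and $(r+3)x^2$ in $\z[x,y]$.
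\end{lemma}

\begin{proof}
Let $r\ne-3$. A diffeomorphism $h$ fixes $p_1(N)$, hence $x^2$, and so preserves the annihilator $\z x\subset H^2(N)$ of $x^2$. Thus $h^*x=\pm x$ and $h^*e=\pm e+jx$. The equation $(h^*e)^2=rx^2=e^2$ forces $j=0$. Conversely, the fibrewise antipodal map acts by $(x,-e)$. Complex conjugation of $\p^2$ preserves $p_1(\xi_r)$, so it lifts to an automorphism of the oriented bundle $\xi_r$, which acts by $(-x,e)$.

For $r=-3$ we may take $\gamma=\mathcal O(-1)^\perp\subset\mathbb C^3$. Then $N$ is the space of ordered triples of orthogonal lines in $\mathbb C^3$, and the duals of these lines have Chern classes $x$, $y$ and $-x-y$. Permutations of the lines and complex conjugation give a subgroup $S_3\times\{\pm1\}$ of $A$. On the other hand, $A$ preserves $\z\alpha$ by \eqref{ring}, so it fixes the positive definite form $\alpha=x^2+xy+y^2$. This is the form of the hexagonal lattice, which has exactly $12$ automorphisms.
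\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The central element $-1\in A$ acts on $H^6(N)$ by $-1$. Hence $A=A^+\times\{\pm1\}$, and $A^+\cong A/\{\pm1\}$ is as stated.
\end{proof}

\section{The Torelli group $I(N_r)$}

\subsection{Coboundaries and Kreck--Stolz numbers}

A \emph{marking} of an oriented manifold $W$ is a pair of classes $x,y\in H^2(W)$ such that $w=(1-\delta)x$ reduces to $w_2(W)$. We also regard it as a map to $B=\p^\infty\times\p^\infty$. The bundle $TW\oplus\lambda_w$ is then spin.

Let $[f]\in I(N)$, and let $T_f$ be the mapping torus. Since $N$ has no odd cohomology, the Wang sequence gives $H^{2i}(T_f)\cong H^{2i}(N)$, with coefficients $\z$ or $\z_2$. So the marking of $N$ extends uniquely to $T_f$. A \emph{coboundary} of $f$ is a compact connected marked $8$-manifold with marked boundary $T_f$.

\begin{lemma}\label{exist}
Every $[f]\in I(N)$ has a coboundary $W$. It can be chosen so that any prescribed spin structure on $T(T_f)\oplus\lambda_w$ extends over $W$.
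\end{lemma}

\begin{proof}
Consider the bordism theory of marked manifolds with such a spin structure. Its Atiyah--Hirzebruch spectral sequence has $E^2_{i,j}=H_i(B;\Omega_j^{Spin})$, and the only nonzero term of total degree $7$ is $E^2_{6,1}$. The differentials $E^2_{8,0}\to E^2_{6,1}\to E^2_{4,2}$ are dual to $D=Sq^2+w$, the first after reduction modulo $2$, which is onto \cite[\S2]{Tei}. The complex $(\z_2[x,y],D)$ is the tensor product of the complexes
$$x^i\mapsto(i+1-\delta)x^{i+1},\qquad y^i\mapsto iy^{i+1}.$$
Both are exact in positive degrees. Hence $E^3_{6,1}=0$, and the $7$-dimensional bordism group vanishes.
\end{proof}

On a marked manifold $W$, define $\alpha\in H^4(W)$ by the polynomial in \eqref{ring}, and put
$$\beta=\tfrac{p_1}{2}(TW\oplus\lambda_w)-2mx^2,\qquad\text{so that}\quad 2\beta=p_1(W)-(r+3)x^2.$$
The spin class $\frac{p_1}2$ reduces to $w_4$. So $\beta$ reduces to $w_4(W)+w_2(W)^2$, which is the Wu class $v_4(W)$.

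Now let $W$ be a coboundary of $f$, with signature $\sigma$. Write $T_f=C_0\cup C_1$ as a union of two cylinders $N\times I$, and view $N$ as one of their common ends. Put
$$V=\ker\big(H^4(W)\to H^4(T_f)\big).$$
This group carries the intersection form, and it contains $\alpha$ and $\beta$ by \eqref{ring} and \eqref{char}. Since $H^3(N)=0$, we have $V=H^4(W,C_0)=H^4(W,C_1)$. Lefschetz duality therefore shows that the form is unimodular modulo torsion. The element $\beta$ is characteristic, so $\beta\cdot\beta\equiv\sigma\pmod 8$ \cite[II.5]{MH}. Thus
$$S(W)=\Big(\alpha\cdot\alpha,\ \frac{\alpha\cdot(\alpha-\beta)}2,\ \frac{\beta\cdot\beta-\sigma}8\Big)\in\z^3.$$

The same formula, with $\beta=\frac12(p_1-(r+3)x^2)$, defines $S(X)\in\mathbb Q^3$ for any closed oriented $8$-manifold $X$ with classes $x,y\in H^2(X)$. We use three gluing rules.
\begin{enumerate}
\item[(a)] Coboundaries $W_1,W_2$ of $f_1,f_2$ can be glued along a cylinder $N\times I$ in each boundary. The result is a coboundary of $f_1f_2$, since the markings glue by $H^1(N;\z_2)=0$. Its lattice is the orthogonal sum $H^4(W_1,N)\oplus H^4(W_2,N)$, so its invariant is $S(W_1)+S(W_2)$. Also, $-W_1$ is a coboundary of $f_1^{-1}$ with invariant $-S(W_1)$.
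\item[(b)] If $X$ is closed, connected and marked, then $S(W\#X)=S(W)+S(X)$.
\item[(c)] Let $W,W'$ be coboundaries of $f$, and extend $x,y$ in any way over $X=W\cup_{T_f}-W'$. Then $S(X)=S(W)-S(W')$, because the signature is additive and $\alpha,\beta$ lift to $H^4(X,T_f;\mathbb Q)$. In particular, $S$ is invariant under marked bordism relative to the boundary.
\end{enumerate}

\subsection{Three generators of $I(N_r)$}\label{gen}

Recall from \cite{Mil} that oriented $4$-plane bundles over $S^4$ are classified by the Euler number and $p_1/2$, and that these can be any two integers of equal parity.

\begin{lemma}\label{zero}
If $f$ has a coboundary $W$ with $S(W)=0$, then $f$ is isotopic to the identity.
\end{lemma}

\begin{proof}
Since $S(\pm\mathbb{HP}^2)=0$, rule (b) lets us assume $\sigma=0$. Since $BSpin$ is $3$-connected, surgery below the middle dimension \cite[Theorem 1.2]{Wall} makes the marking $W\to B$ a $4$-connected map, without changing $\sigma$ or $S$. The map $N\to B$ is $3$-connected, hence so is $N\to W$. In particular $V=H^4(W,N)$ is torsion-free.

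We now have $\alpha\cdot\alpha=\alpha\cdot\beta=\beta\cdot\beta=0$. Choose a maximal isotropic subgroup $\Lambda\subset V$ containing $\alpha$ and $\beta$. It is a direct summand, and $\Lambda^\perp/\Lambda$ is a unimodular lattice of signature $0$ with no nonzero isotropic vector. Every indefinite unimodular lattice has such a vector \cite[II.4]{MH}, so $\Lambda^\perp=\Lambda$.

Duality gives a surjection $H_4(W)\to V$ whose kernel is the image of $H_4(T_f)=H_4(N)$. Since $x^2,xy$ restrict to a basis of $H^4(N)$, the classes on which $x^2$ and $xy$ vanish form a complement to this kernel. We identify both $V$ and $H_4(W,N)$ with this complement.

On a class $u\in\Lambda$, the classes $x^2,xy,\alpha,\beta$ all vanish, and therefore so do $y^2$ and $p_1(W)$. Thus $u$ maps to zero in $H_4(B)$. It comes from $H_5(B,W)\cong\pi_5(B,W)$, and so is spherical. By the Whitney trick, a basis $u_1,\dots,u_k$ of $\Lambda$ is represented by disjoint embedded $4$-spheres. Their normal bundles have zero Euler number and zero $p_1$, so they are trivial.

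Let $W_0$ be the exterior of these spheres, and let $W'$ be the result of surgery on them. The map
$$H_4(W,N)\to H_4(W,W_0)=\z^k,\qquad u\mapsto(u\cdot u_i)_i,$$
is onto with kernel $\Lambda$. Hence $H_j(W_0,N)=0$ for $j\le3$, and $H_4(W_0,N)=\Lambda$ is killed by the new $5$-cells. So $H_j(W',N)=0$ for $j\le4$, and then for all $j$, by the duality $H_j(W',C_0)\cong H^{8-j}(W',C_1)$.

Thus the simply connected manifold $W'$ is an $h$-cobordism between $C_0$ and $C_1$, relative to their common boundary. The $h$-cobordism theorem gives a diffeomorphism $C_0\to C_1$ fixing that boundary, which means that $f$ is pseudo-isotopic to the identity. On a closed simply connected manifold of dimension at least $5$, pseudo-isotopy implies isotopy \cite{Cerf}.
\end{proof}

\begin{lemma}\label{handle}
For each $j\in\z$, some element of $I(N)$ has a coboundary $W$ with $S(W)=\big(1,\,j,\,j(j-1)/2\big)$.
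\end{lemma}

\begin{proof}
Write $N\times S^1=C_0\cup C_1$. Choose an embedded $3$-sphere in the interior of $C_1$, homotopic to the Hopf map onto a fibre $\p^1\subset N$. Its normal bundle is trivial, since $\pi_2(SO(4))=0$. Attach a $4$-handle to $N\times D^2$ along it. The result is a marked manifold
$$W\simeq N\cup_{\p^1}\p^2.$$
The class $u=[\p^2]\in H_4(W)$ maps to a generator of $H_*(W,N)\cong\z$. On this $\p^2$ the class $x$ vanishes and $y$ is a generator, so $\langle\alpha,u\rangle=1$.

The integers $u\cdot u$ and $\langle\beta,u\rangle$ have equal parity, because $\beta$ reduces to $v_4$. Changing the framing of the handle by $\theta\in\pi_3(SO(4))$ changes them by the Euler number and by $p_1/2$ of the bundle over $S^4$ defined by $\theta$. We can therefore choose the framing so that
$$u\cdot u=1,\qquad\langle\beta,u\rangle=1-2j.$$

We have $\partial W=C_0\cup C_1'$, where $C_1'$ is obtained from $C_1$ by surgery on the $3$-sphere and is simply connected. By Lefschetz duality, $H_*(W,C_1')$ is concentrated in degree $4$, where intersection with $u$ identifies it with $\z$. Since $u\cdot u=1$, the map $H_*(W,N)\to H_*(W,C_1')$ is an isomorphism. So $H_*(C_1',N)=0$, and $C_1'$ is a cylinder by the $h$-cobordism theorem. Hence $\partial W$ is a mapping torus $T_f$. The classes $x,y$ extend over it, so $[f]\in I(N)$.

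Finally, $V$ has a generator $v$ with $v\cdot v=1$, $\alpha=v$ and $\beta=(1-2j)v$. This gives the stated value of $S(W)$.
\end{proof}

\begin{prop}\label{phi}
There is a surjective homomorphism $\Phi\colon\z^3\to I(N)$ such that $\Phi(S(W))=[f]$ whenever $W$ is a coboundary of $f$. Its kernel $L$ is the set of values of $S$ on coboundaries of the identity.
\end{prop}

\begin{proof}
By rule (a), the pairs $(S(W),[f])$ form a subgroup of $\z^3\times I(N)$. Its projection to $\z^3$ is injective by Lemma \ref{zero}. It is surjective by Lemma \ref{handle}, since $j=0,1,2$ give the basis $(1,0,0)$, $(1,1,0)$, $(1,2,1)$. So the subgroup is the graph of a homomorphism $\Phi$, which is onto by Lemma \ref{exist}. The kernel is as stated because an isotopy from $f$ to the identity identifies $T_f$ with $N\times S^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Part (2) follows at once. For (3), let $W$ be a coboundary of $f$. The diffeomorphism $h\times\mathrm{id}\colon T_{h^{-1}fh}\to T_f$ has degree $\deg(h)$. So $W$ becomes a coboundary of $h^{-1}fh$ once we multiply its orientation by $\deg(h)$ and change its marking by the linear substitution $(h^*)^{-1}\in A$. By Lemma \ref{action}, this substitution fixes $\alpha$, $2\beta$ and the reduction of $w$ modulo $2$. The new invariant is therefore $\deg(h)S(W)$. Now apply $\Phi$.
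\end{proof}

\subsection{Determination of the relations}\label{det}

From now on $r=4l+1$, so marked manifolds are spin. Put $d=l^2+l=m^2-m$.

Let $X$ be a closed oriented $8$-manifold with classes $x,y\in H^2(X)$. We identify classes of degree $8$ with their values on $[X]$. Put $p=p_1(X)/2$ and $q=x^2+xy+y^2$, so that $\alpha=q-mx^2$ and $\beta=p-2mx^2$. Define rational numbers
$$i_0=\frac{p^2-\sigma}{224},\qquad i_1=\frac{x^4-px^2}{24},\qquad i_2=\frac{q^2-pq}{12},\qquad i_3=\frac{x^4}2.$$
Expanding the products gives
\begin{align*}
\alpha(\alpha-\beta)&=(q^2-pq)-m(x^4-px^2)-d\,x^4,\\
\beta^2-\sigma&=(p^2-\sigma)+4m(x^4-px^2)+4d\,x^4,
\end{align*}
and hence
\begin{equation}\label{formula}
S(X)=\big(\alpha^2,\ \ 6i_2-12m\,i_1-d\,i_3,\ \ 28i_0+12m\,i_1+d\,i_3\big).
\end{equation}

\begin{prop}\label{lattice}
We have $L=\gcd(2,l)\z\oplus L'$, where $L'\subset\z^2$ is generated by $(6,0)$, $(0,28)$, $(0,12m)$ and $(-d,d)$.
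\end{prop}

\begin{proof}
Let $W$ be a coboundary of the identity, with a spin structure. Put $X=W\cup-(N\times D^2)$ and extend $x,y$ over $X$. Then $S(W)=S(X)$ by rule (c). Let $\nu\in H^2(X)$ be dual to $N\times0$, so that $\nu^2=0$. The obstruction to extending the spin structure over $X$ is an element $\epsilon\in\{0,1\}$ of $H^2(X,W;\z_2)=\z_2$, and $w_2(X)\equiv\epsilon\nu$. We claim that
\begin{equation}\label{claim}
i_0,i_1,i_2,i_3\in\z,\qquad \alpha^2\equiv\epsilon l\pmod2.
\end{equation}

The Wu formula gives $\langle Sq^2c,[X]\rangle=\epsilon\langle c,[N]\rangle$ for $c\in H^6(X;\z_2)$. On $N$ we have $x^3=0$ and $y^3=(l+1)x^2y$. Taking $c=x^3$ shows that $x^4$ is even, so $i_3\in\z$. Taking $c=y^3+x^2y$ then gives $\alpha^2\equiv y^4+x^2y^2\equiv\epsilon l$.

For a virtual complex bundle $E$, write $\hat A(X;E)=\langle\mathrm{ch}(E)\hat A(TX),[X]\rangle$. Since $\epsilon\nu$ is an integral lift of $w_2(X)$, the Atiyah--Hirzebruch integrality theorem \cite{AH} says that
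$$\langle \exp(\epsilon\nu/2)\,\mathrm{ch}(E)\hat A(TX),[X]\rangle=\hat A(X;E)+\tfrac\epsilon2\hat A(N;E)$$
is an integer. Put $z=-x-y$, and take for $E$ the three bundles
$$1,\qquad \lambda_x-1,\qquad \lambda_x+\lambda_y+\lambda_z-3.$$
In each case $\hat A(N;E)=0$, because on $N$ we have
$$x^3=x\,p_1(N)=0,\qquad x+y+z=0,\qquad x^3+y^3+z^3=3xyz=-3lx^3=0.$$
The three values of $\hat A(X;E)$ are $i_0$, $i_1$ and $i_2$. For the first, eliminate $p_2$ by the signature theorem. For the other two, use $\hat A(X;\lambda_c-1)=(c^4-pc^2)/24$ and the identities $x^2+y^2+z^2=2q$ and $x^4+y^4+z^4=2q^2$. This proves \eqref{claim}, and \eqref{formula} gives $L\subset\gcd(2,l)\z\oplus L'$.

For the reverse inclusion, note that $S(X)\in L$ for every closed connected marked $X$, by rule (b) with $W=N\times D^2$. The quadric in $\p^5$ is spin, with $p=\omega^2$ and $\omega^4=\sigma=2$, where $\omega$ is its hyperplane class. With the marking $(x,y)=(0,\omega)$ it has $S=(2,0,0)$. Three other markings, and the closed $3$-connected manifold with $p=0$ and $\sigma=-224$ \cite{KM}, give the following values.
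\begin{center}
\begin{tabular}{|l|c|cccc|}
\hline
$X$&$(x,y)$&$i_0$&$i_1$&$i_2$&$i_3$\\
\hline
quadric&$(\omega,0)$&0&0&0&1\\
quadric&$(\omega,\omega)$&0&0&1&1\\
quadric&$(2\omega,0)$&0&1&2&16\\
$3$-connected&$(0,0)$&1&0&0&0\\
\hline
\end{tabular}
\end{center}
These rows generate $\z^4$, and $\alpha^2$ is even in each case. So $L\supset2\z\oplus L'$ by \eqref{formula}. Finally, Lemma \ref{exist} provides a coboundary of the identity with $\epsilon=1$. By \eqref{claim}, its invariant lies in $(l,0,0)+(2\z\oplus L')$. Hence $(l,0,0)\in L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4) and (5)]
Since $d$ is even, $L'$ contains $3(-d,d)+\frac d2(6,0)=(0,3d)$. Since $3$ is invertible modulo $28$, it contains $(0,d)$ and $(0,4m)$, and then also $(d,0)$. Thus
$$L'=\gcd(6,d)\z\oplus\gcd(28,d,4m)\z.$$
Propositions \ref{phi} and \ref{lattice} now give \eqref{exact}. In particular $|I(N)|$ is $g$ or $2g$, which proves (4).

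If $r=8n+5$, then $l=2n+1$ is odd, so the first summand of \eqref{exact} is trivial. Moreover $l^2+l=2(2n^2+3n+1)$ and $\gcd(l^2+l,4l+4)=l+1=2(n+1)$. This proves (5).
\end{proof}

\end{document}
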